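\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{proposition*}{Proposition}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quantitative Beurling-Helson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Hardy's inequality and the intermediate value theorem to give a short, self-contained proof that a continuous map $\phi:\T\rightarrow\T$ with $\|\exp(-2\pi i z\phi)\|_{A(\T)}=o_{|z|\rightarrow\infty}(\log|z|)$ is affine. This is a theorem of Ohrysko, and it contains that of Sanders, in which the bound is $O(\log^{\frac{1}{8}-\varepsilon}|z|)$.
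\end{abstract}

\maketitle

\section{Introduction}

Put $\T:=\R/\Z$ and $e(\theta):=\exp(2\pi i\theta)$. For continuous $f:\T\rightarrow\C$ define
\begin{equation*}
\wh{f}(r):=\int_0^1{f(x)e(-rx)\dd x} \quad\text{and}\quad \|f\|_{A(\T)}:=\sum_{r\in\Z}{|\wh{f}(r)|}.
\end{equation*}
The functions for which this norm is finite form a Banach algebra $A(\T)$. It contains the smooth functions, its norm dominates the supremum norm, and multiplication by a character is an isometry of it.

Call $\phi:\T\rightarrow\T$ \emph{affine} if there are $w\in\Z$ and $t\in\T$ with $\phi(x)=wx+t$ for all $x\in\T$. For such a map $\|e(z\phi)\|_{A(\T)}=1$ for every $z\in\Z$, and Beurling and Helson proved a strong converse.
\begin{theorem}[{\cite{BH53}}]
Suppose that $\phi:\T\rightarrow\T$ is continuous and $\|e(z\phi)\|_{A(\T)}$ is bounded as $z$ ranges over $\Z$. Then $\phi$ is affine.
\end{theorem}
Kahane \cite{Kah63} conjectured that `bounded' could be relaxed to $o(\log|z|)$. One cannot ask for more, since piecewise linear maps have norms $O(\log|z|)$. Lebedev \cite{Leb12} was the first to allow unbounded growth, at the rate of a small power of $\log\log|z|$. Konyagin and Shkredov \cite{KS15} allowed any power of $\log|z|$ below $\frac{1}{22}$, and Sanders any power below $\frac{1}{8}$:
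\begin{theorem}[{\cite[Theorem 1.4]{San26}}]\label{thm.sanders}
Suppose that $\phi:\T\rightarrow\T$ is continuous and, for some $\varepsilon>0$,
$$\|e(-z\phi)\|_{A(\T)}=O_{|z|\rightarrow\infty}(\log^{\frac{1}{8}-\varepsilon}|z|).$$
Then $\phi$ is affine.
\end{theorem}
The conjecture itself was then settled by Ohrysko:
\begin{theorem}[{\cite[Theorem 1.1]{Ohr26}}]\label{thm.main}
Suppose that $\phi:\T\rightarrow\T$ is continuous and
$$\|e(z\phi)\|_{A(\T)}=o_{|z|\rightarrow\infty}(\log|z|).$$
Then $\phi$ is affine.
\end{theorem}
The purpose of this note is to give a simpler proof of Theorem \ref{thm.main}. Since the sign of $z$ is immaterial, this also proves Theorem \ref{thm.sanders} for every $\varepsilon>0$. We use no result from the papers above. The one substantial tool is Hardy's classical inequality for polynomials, and we include its short proof.

\subsection*{Notation} Write $\|t\|_\T$ for the distance from $t$ to the nearest integer. We need two standard kernels. The first is the triangle function $\Delta_\delta(t):=\max\{0,1-\delta^{-1}\|t\|_\T\}$, for $\delta\in(0,\frac{1}{2}]$. It has $\wh{\Delta_\delta}(0)=\delta$,
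\begin{equation}\label{eqn.triangle}
\wh{\Delta_\delta}(z)=\frac{\sin^2\pi\delta z}{\pi^2\delta z^2}\in\left[0,\frac{1}{\delta z^2}\right]\text{ for }z\neq0,\quad\text{and}\quad\sum_{z\in\Z}{\wh{\Delta_\delta}(z)}=\Delta_\delta(0)=1.
\end{equation}
The second is the Fej\'er kernel
\begin{equation*}
K_N(\theta):=\sum_{|j|<N}{\left(1-\frac{|j|}{N}\right)e(j\theta)}=\frac{1}{N}\Bigg|\sum_{j=0}^{N-1}{e(j\theta)}\Bigg|^2,
\end{equation*}
which is non-negative and has integral $1$ over $[0,1]$.

\section{Proof of Theorem \ref{thm.main}}

The arguments of \cite{Leb12,KS15,San26} restrict $\phi$ to a finite subgroup of $\T$, approximate its values by rationals, and appeal to structural results from additive combinatorics. In \cite{San26} these are the Balog-Szemer\'edi-Gowers theorem, a Freiman-type theorem, and part of a quantitative form of Cohen's idempotent theorem.

Ohrysko's argument \cite{Ohr26} is the closest to ours. He passes to a real-valued phase, cuts off to the region where the phase is small, and samples it on a finite subgroup. After adding a small linear function to separate the sampled values, he treats these values as the frequencies of exponential sums, one sum for each Fourier coefficient. To each sum he applies an inequality of Jaming, Kellay and Saba \cite{JKS25}. This is a non-harmonic version of the inequality with which McGehee, Pigno and Smith \cite{MPS81} proved Littlewood's conjecture.

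We keep three features of that argument: the real phase, the cut-off, and the use of a scalar inequality on one Fourier coefficient at a time. The change is that we discretise the \emph{range} of the phase rather than its domain. We cut the range into equally spaced levels, starting from the minimum. The intermediate value theorem says that no level is skipped, so the frequencies that arise are the consecutive integers $0,1,2,\dots$. There is then nothing to separate, and Hardy's inequality can replace the solution of Littlewood's problem. We use it in the following form.

\begin{proposition*}[Proposition \ref{prop.hardy}]
Suppose that $f_0,\dots,f_{N-1}\in A(\T)$. Then
\begin{equation*}
\sum_{j=0}^{N-1}{\frac{\|f_j\|_{A(\T)}}{j+1}}\leq\pi\int_0^1{\Bigg\|\sum_{j=0}^{N-1}{e(j\theta)f_j}\Bigg\|_{A(\T)}\dd\theta}.
\end{equation*}
\end{proposition*}

\begin{proof}[Proof of Theorem \ref{thm.main}]
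Lift $\phi$ to a continuous real function on $[0,1]$, and let $w\in\Z$ be its increment over that interval. Subtracting $wx$ and a constant, we can write
\begin{equation*}
\phi(x)=wx+t+\psi(x)\pmod 1,
\end{equation*}
where $\psi:\T\rightarrow\R$ is continuous and $\min\psi=0$. We must show that $\psi\equiv0$, so suppose instead that $\alpha:=\min\{\frac{1}{4},\max\psi\}$ is positive. Fix a smooth function $\chi$ on $\T$ which is $1$ where $\psi\leq\frac{1}{4}$ and $0$ where $\psi\geq\frac{1}{2}$.

We have $\|e(z\psi)\|_{A(\T)}=\|e(z\phi)\|_{A(\T)}$, and this is finite for every $z\in\Z$, since $e(z\phi)=e((z+m)\phi)e(-m\phi)$ and $m$ may be taken large. Let $\eta>0$. By hypothesis there is $C_\eta$ such that
\begin{equation}\label{eqn.hyp}
\|e(z\psi)\|_{A(\T)}\leq\eta\log(1+|z|)+C_\eta\text{ for all }z\in\Z.
\end{equation}

Let $N$ be a positive integer, write $\Delta:=\Delta_{1/2N}$, and for integers $j$ with $|j|<N$ define
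\begin{equation}\label{eqn.fj}
f_j:=\left(1-\frac{|j|}{N}\right)\chi\cdot\Delta\left(\psi-\frac{j}{2N}\right)=\left(1-\frac{|j|}{N}\right)\sum_{z\in\Z}{\wh{\Delta}(z)\,e\left(-\frac{jz}{2N}\right)\chi\cdot e(z\psi)}.
\end{equation}
By (\ref{eqn.triangle}) and (\ref{eqn.hyp}) the series converges absolutely in $A(\T)$, so $f_j\in A(\T)$. These functions have two further properties.
\begin{enumerate}
\item[(i)] \emph{If $-N<j<0$ then $f_j\equiv0$.} Indeed, where $\chi\neq0$ we have $0\leq\psi\leq\frac{1}{2}$, so $\psi-\frac{j}{2N}$ lies in $[\frac{1}{2N},1-\frac{1}{2N}]$, and $\Delta$ vanishes on this interval.
\item[(ii)] \emph{If $0\leq j\leq2\alpha N$ then $\|f_j\|_{A(\T)}\geq\frac{1}{2}$.} Indeed, by the intermediate value theorem there is $x$ with $\psi(x)=\frac{j}{2N}\leq\frac{1}{4}$, and then $f_j(x)=1-\frac{j}{N}\geq\frac{1}{2}$.
\end{enumerate}
From (i) and (\ref{eqn.fj}) we get
\begin{equation*}
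\sum_{j=0}^{N-1}{e(j\theta)f_j}=\sum_{|j|<N}{e(j\theta)f_j}=\sum_{z\in\Z}{\wh{\Delta}(z)\,K_N\left(\theta-\frac{z}{2N}\right)\chi\cdot e(z\psi)}.
\end{equation*}
Take norms and integrate over $\theta$. Since $\wh{\Delta}\geq0$, $K_N\geq0$ and $\int_0^1{K_N}=1$, property (ii) and Proposition \ref{prop.hardy} give
\begin{equation}\label{eqn.key}
\frac{1}{2}\log2\alpha N\leq\sum_{j=0}^{N-1}{\frac{\|f_j\|_{A(\T)}}{j+1}}\leq\pi\|\chi\|_{A(\T)}\sum_{z\in\Z}{\wh{\Delta}(z)\|e(z\psi)\|_{A(\T)}}.
\end{equation}

It remains to bound the right hand side. As $\log(1+u)\leq\sqrt{u}$ for $u\geq0$, we have $\log(1+|z|)\leq\log2N+\sqrt{|z|/2N}$, and so by (\ref{eqn.triangle})
\begin{equation*}
\sum_{z\in\Z}{\wh{\Delta}(z)\log(1+|z|)}\leq\log2N+1+\sum_{|z|>2N}{\frac{\sqrt{2N}}{|z|^{3/2}}}\leq\log2N+5.
\end{equation*}
With (\ref{eqn.hyp}) and (\ref{eqn.key}) this yields
\begin{equation*}
\frac{1}{2}\log2\alpha N\leq\pi\|\chi\|_{A(\T)}\big(\eta(\log2N+5)+C_\eta\big).
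\end{equation*}
Dividing by $\log N$ and letting $N\rightarrow\infty$ gives $\frac{1}{2}\leq\pi\eta\|\chi\|_{A(\T)}$. Since $\chi$ does not depend on $\eta$, this is a contradiction once $\eta$ is small enough.
\end{proof}

A more careful choice of $\chi$ shows that every continuous non-affine $\phi$ has
\begin{equation*}
\limsup_{|z|\rightarrow\infty}{\frac{\|e(z\phi)\|_{A(\T)}}{\log|z|}}\geq\frac{1}{\pi}.
\end{equation*}
To see this, let $\eta$ be any real number exceeding the left hand side, so that (\ref{eqn.hyp}) holds. Since $\T$ is connected, the zero set of $\psi$ has a boundary point $x_0$. Take $\chi(x):=\Delta_\delta(x-x_0)$, with $\delta$ so small that $\psi<\frac{1}{2}$ on the support of $\chi$. Then $\|\chi\|_{A(\T)}=1$ and (i) still holds. For $\kappa\in(0,1)$, the image under $\psi$ of the arc on which $\chi\geq\kappa$ contains $[0,\alpha]$ for some $\alpha\in(0,\frac{1}{4}]$. The lower bound in (ii) becomes $\kappa(1-\frac{j}{N})$, and that in (\ref{eqn.key}) becomes $\kappa(\log2\alpha N-1)$. Hence $\kappa\leq\pi\eta$, and we let $\kappa\rightarrow1$.

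On the other hand, the weights $\wh{\Delta}(z)$ in (\ref{eqn.key}) are not finitely supported. Ohrysko \cite[Theorem 1.2]{Ohr26} obtains a logarithmic lower bound for unweighted averages over all long intervals, and we do not recover that stronger statement here.

\section{Hardy's inequality}

Nothing in this section is new, and the proofs are included so that the whole argument is in one place. We begin with the scalar inequality (see \emph{e.g.\ }\cite[p48]{Dur70}), for which we give the usual proof by Riesz factorisation.
\begin{theorem}[Hardy's inequality]\label{thm.hardy}
Suppose that $p(\zeta)=\sum_{j=0}^{N-1}{c_j\zeta^j}$ is a complex polynomial. Then
\begin{equation*}
\sum_{j=0}^{N-1}{\frac{|c_j|}{j+1}}\leq\pi\int_0^1{|p(e(\theta))|\dd\theta}.
\end{equation*}
\end{theorem}
\begin{proof}
We may assume that $p\not\equiv0$ and, by considering $p(\rho\zeta)$ as $\rho\rightarrow1$, that $p$ has no zeros on the unit circle. Form a polynomial $q$ from $p$ by replacing each linear factor $\zeta-a$ having $|a|<1$ with $1-\overline{a}\zeta$. Then $|q|=|p|$ on the unit circle, and $q$ has no zeros in some disc about $0$ of radius greater than $1$. On that disc $q$ has a holomorphic square root $g$, and $h:=p/g$ is holomorphic too. Thus $p=gh$, and $|g|^2=|h|^2=|p|$ on the unit circle.

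Let $G$ and $H$ be the power series whose coefficients are the moduli of those of $g$ and $h$. They converge absolutely on the unit circle, and $GH=\sum_{j\geq0}{b_j\zeta^j}$ with $b_j\geq|c_j|$. Since $\frac{1}{m}=\pi i\int_0^1{(2\theta-1)e(m\theta)\dd\theta}$ for all integers $m\geq1$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\sum_{j\geq0}{\frac{b_j}{j+1}}=\pi i\int_0^1{(2\theta-1)e(\theta)G(e(\theta))H(e(\theta))\dd\theta}\leq\pi\|G\|_2\|H\|_2,
\end{equation*}
where the norms are those of $L_2$ of the unit circle with its Haar probability measure. By Parseval's theorem $\|G\|_2\|H\|_2=\|g\|_2\|h\|_2=\int_0^1{|p(e(\theta))|\dd\theta}$, as required.
\end{proof}

Blasco and Pe{\l}czy\'nski \cite{BP91} study the Banach spaces in which the coefficients $c_j$ may be taken. We need only $A(\T)\cong\ell_1(\Z)$, where the extension is immediate.
\begin{proposition}\label{prop.hardy}
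Suppose that $f_0,\dots,f_{N-1}\in A(\T)$. Then
\begin{equation*}
\sum_{j=0}^{N-1}{\frac{\|f_j\|_{A(\T)}}{j+1}}\leq\pi\int_0^1{\Bigg\|\sum_{j=0}^{N-1}{e(j\theta)f_j}\Bigg\|_{A(\T)}\dd\theta}.
\end{equation*}
\end{proposition}
\begin{proof}
For each $r\in\Z$ apply Theorem \ref{thm.hardy} with $c_j:=\wh{f_j}(r)$, and sum over $r$.
\end{proof}

\end{document}
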